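# Exact energy functional and a self-bound liquid for bosons with cavity-induced interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Bose gas in free space with a contact repulsion and an oscillating cavity-induced interaction of finite range. When this range contains many optical wavelengths, we prove that the many-body ground-state energy is given by an explicit nonlocal density functional. No assumption is made on the shape or size of the cloud. The result covers attractive couplings up to the Dicke threshold and all repulsive couplings. For a single-mode cavity the functional shows that the cloud is not bound along the cavity axis. For a multimode cavity it yields self-bound droplets and corrects the known self-trapping force at leading order. A repulsive multimode interaction also binds the atoms, and produces a liquid that survives the thermodynamic limit. We determine its binding threshold, energy and saturation density.

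## I. Introduction

A liquid holds together without a container. In ultracold gases this can result from quantum fluctuations, as predicted for Bose mixtures [1] and observed in mixtures and dipolar condensates [2]. Optical cavities offer a further setting, because they mediate tunable interactions and soften a roton mode [3]. Droplets bound by cavity forces at the mean-field level have been studied for multimode resonators [4].

Mixa, Radonjić, Pelster and Thorwart [5,6] proposed that the zero-point energy of the roton binds a gas below the Dicke transition, where the cavity has no mean-field effect. They place a homogeneous condensate in a periodic box of side $L$, smaller than the width $\xi$ of the interaction envelope. They replace the envelope by its spatial average, apply Bogoliubov theory, and minimize over $L$. The resulting droplet is a finite-size effect, since only a few rotons contribute. Subsequent work includes quantum Monte Carlo calculations for interactions without an envelope [7] and a cavity-mediated gas–liquid transition in mixtures [8]. To our knowledge, the proposal has not been derived from the many-body problem or extended to $L\gtrsim\xi$.

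Here we remove the box, the homogeneous ansatz, the averaging and the Bogoliubov approximation. The closest rigorous precedent is Dyson's formula for the charged Bose gas, in which short-wavelength zero-point energy binds a slowly varying condensate [9]. Trace formulas for Bogoliubov energies are also known for mean-field gases, where they are a subleading correction [10]. The mechanism of our liquid is related to the higher-order forces near a two-body zero crossing, which Pricoupenko and Petrov computed perturbatively [11].

Section II states the binding criteria, and Sec. III derives the functional. Sections IV and V apply it to the two setups of Ref. [5]. Section VI concludes, and three appendices contain the technical estimates.

## II. Droplet criteria

A cloud in free space can deform or split, so a minimum with respect to one size parameter does not establish binding. We require the following.

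- **(B1)** The energy lies below that of separated atoms and of any two separated macroscopic fragments.
- **(B2)** In low-energy states the atoms follow a localized profile, up to a translation.

We call the system a *liquid* if it also satisfies:

- **(B3)** The binding energy per atom and the density remain finite and nonzero as $N\to\infty$ at fixed couplings.

## III. Generic model

### A. Hamiltonian and scaling

We set $\hbar=2M=\xi=1$ and consider $N$ bosons in $\mathbb R^d$, $d\le3$, with
$$
H=T+V+W=-\sum_j\nabla_j^2+g\sum_{i<j}w(\mathbf r_i-\mathbf r_j)+\frac12\sum_{i,j}V_{\rm C}(\mathbf r_i,\mathbf r_j).\tag{1}
$$
As in Ref. [5], the last sum includes $i=j$. The bottom of the spectrum is denoted by $E_N$. The cavity interaction has the form
$$
V_{\rm C}(\mathbf r,\mathbf r')=\frac{\mathcal I}{2}\big(\Phi(\mathbf r),\Phi(\mathbf r')\big),\qquad
\Phi(\mathbf r)=\sum_\alpha\operatorname{Re}\big[e^{i\mathbf k_\alpha\cdot\mathbf r}\varphi_\alpha(\mathbf r)\big].\tag{2}
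$$
The wave vectors $\mathbf k_\alpha$ have fixed, mutually orthogonal directions and common length $k$. The envelopes are $\varphi_\alpha=c_\alpha-is_\alpha$. Here $c_\alpha$ and $s_\alpha$ take values in a real separable Hilbert space of cavity modes, and are bounded with three bounded derivatives. The scalar product $(\cdot,\cdot)$ is extended bilinearly. Averaging $\Phi\otimes\Phi$ over the fast oscillation gives
$$
\Gamma(\mathbf r)=\frac12\sum_\alpha(c_\alpha\otimes c_\alpha+s_\alpha\otimes s_\alpha),\qquad \Gamma_*=\sup_{\mathbf r}\|\Gamma(\mathbf r)\| .
$$

We introduce a large integer $\nu$ as the unit of atom number and put
$$
\omega_{\rm R}=k^2=\beta\nu,\qquad \mathcal I=\lambda\beta,\qquad g=\gamma/\nu,\qquad N=m\nu,\tag{3}
$$
with fixed $\beta>0$, $\gamma\ge0$ and $\lambda\neq0$. In this scaling the kinetic, contact and zero-point energies are comparable. The multimode example of Ref. [5] has $k\xi\approx390$ for $^{87}$Rb and $N=10^3$. With $\nu=N$ this means $\beta\approx150$ and $\lambda\approx-0.95$.

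The contact potential $w$ is a normalized Gaussian of width $\epsilon$, with $\epsilon\to0$ and $\nu\epsilon^d\to\infty$. For $d=1$, Theorems 1 and 2 also hold for the Dirac delta function.

We use the empirical density, the collective field and the mode matrix,
$$
\mu=\frac1\nu\sum_j\delta_{\mathbf r_j},\qquad Q=\frac1{\sqrt\nu}\sum_j\Phi(\mathbf r_j),\qquad G_\rho=\int\Gamma\,d\rho,\qquad G=G_\mu .
$$
Then $W=\lambda k^2\|Q\|^2/4$. Brackets $\langle\cdot\rangle$ denote expectation values, and constants $C$ are independent of $\nu$ and $N$.

### B. Effective energy

For densities $\rho\geq0$ with $\sqrt\rho\in H^1(\mathbb R^d)$, define
$$
\mathcal E[\rho]=\int|\nabla\sqrt\rho|^2+\frac\gamma2\int\rho^2+\beta\operatorname{Tr}F(G_\rho),\qquad F(t)=\frac{\sqrt{1+\lambda t}-1}{2}.\tag{4}
$$

**Theorem 1.** *Fix $m$. If $\lambda m\Gamma_*>-1$, then*
$$
\lim_{\nu\to\infty}\frac{E_N}{\nu}=\inf\Big\{\mathcal E[\rho]:\int\rho=m\Big\}.\tag{5}
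$$
*For any states with $\langle H\rangle=E_N+o(\nu)$, there are configuration-dependent densities $\rho$ of mass $m$ such that $\langle\mathcal E[\rho]\rangle$ tends to this infimum and $\langle\|G-G_\rho\|_2\rangle\to0$. If $\lambda m\Gamma_*<-1$, then $E_N/\nu\to-\infty$.*

The proof occupies Secs. III C–E. We may take $m=1$ by rescaling $(\beta,\gamma,\lambda)\to(\beta/m,\gamma m,\lambda m)$. In lower bounds we may take $\Psi\geq0$, since passing to $|\Psi|$ preserves the position distribution and does not raise the energy.

We write $F(t)=\lambda t/4+\psi(\lambda t)/2$, where
$$
\psi(\tau)=\sqrt{1+\tau}-1-\frac\tau2=-\frac{\tau^2}{2(1+\sqrt{1+\tau})^2}.\tag{6}
$$
The ordered eigenvalues of positive compact operators obey $\sum_n|t_n-t_n'|^p\le\|G_1-G_2\|_p^p$ for $p=1,2$ [12]. As long as the spectra of $\lambda G_{1,2}$ stay away from $-1$, the traces of $F$ and $\psi$ are therefore Lipschitz in the trace norm, and
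$$
|\operatorname{Tr}\psi(\lambda G_1)-\operatorname{Tr}\psi(\lambda G_2)|\le C(\|G_1\|_2+\|G_2\|_2)\|G_1-G_2\|_2 .\tag{7}
$$

### C. Quantum fluctuations

For real Lipschitz vector fields $\mathbf A_j(\mathbf r_1,\dots,\mathbf r_N)$, integration by parts gives
$$
\langle T\rangle=\sum_j\|(\nabla_j+\mathbf A_j)\Psi\|^2+\sum_j\langle\nabla_j\cdot\mathbf A_j-|\mathbf A_j|^2\rangle .\tag{8}
$$
We choose fields that extract the zero-point energy and leave the first sum available for the slow motion.

Appendix A constructs a smooth, compactly supported function $a:\mathbb C\to\mathbb R$ with
$$
a(z)=\operatorname{Im}z+O(|z|^2),\qquad \partial_\theta a(ze^{i\theta})\big|_{\theta=0}-a(z)^2\ge\operatorname{Re}z-\tfrac12|z|^2 .\tag{9}
$$
The inequality holds for all $z$. It therefore controls strongly modulated configurations as well as small fluctuations.

Let $G'=\nu^{-1}\sum_j\sum_v v(\mathbf r_j)\otimes v(\mathbf r_j)$, where $v$ runs over the first and second derivatives of all $c_\alpha$ and $s_\alpha$. Put $\tilde G=G+\delta G'$ with $\delta=\nu^{-1/3}$. The function
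$$
b(t)=\frac{F(t)}t=\frac{\lambda}{2(1+\sqrt{1+\lambda t})}
$$
solves $b+tb^2=\lambda/4$. We define $B=b(\tilde G)$, $Y=BQ$, and
$$
z_{j\alpha}=-\frac{e^{i\mathbf k_\alpha\cdot\mathbf r_j}}{\sqrt\nu}\big(Y,\varphi_\alpha(\mathbf r_j)\big),\qquad \mathbf A_j=\sum_\alpha\mathbf k_\alpha\,a(z_{j\alpha}).\tag{10}
$$
These definitions imply
$$
\sum_{j,\alpha}\Big(\operatorname{Re}z_{j\alpha}-\tfrac12|z_{j\alpha}|^2\Big)=-\big(Q,(B+BGB)Q\big)\ge-\frac\lambda4\|Q\|^2 .\tag{11}
$$
By Eqs. (9) and (11), differentiating the explicit phase in Eq. (10) compensates both $W$ and $\sum_j|\mathbf A_j|^2$. The dependence of $Q$ on $\mathbf r_j$ then supplies the zero-point energy $k^2\operatorname{Tr}BG$. Appendix B bounds all other terms and proves the following.

**Lemma 1.** *Assume either (a) $N=\nu$ and $\lambda\Gamma_*>-1$, or (b) the multimode interaction of Sec. V with $\lambda>0$ and arbitrary $N$. For large $\nu$,*
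$$
\langle T+W\rangle\ge\sum_j\|(\nabla_j+\mathbf A_j)\Psi\|^2+k^2\langle\operatorname{Tr}F(G)\rangle-C\nu^{-1/3}\mathcal N,\tag{12}
$$
*where $\mathcal N=N+\langle T\rangle+\nu\langle\|Q\|^2\rangle+\langle S^2\rangle/\nu$ and $S^2=\sum_{i,j}e^{-|\mathbf r_i-\mathbf r_j|^2/2}$.*

In case (a), choose $-1/\Gamma_*<\lambda'<\lambda$ and write
$$
T+W=(1-\kappa)\Big(T+\frac{\lambda'k^2}{4}\|Q\|^2\Big)+\kappa T+\frac{\lambda-(1-\kappa)\lambda'}4k^2\|Q\|^2 .
$$
For small $\kappa>0$ the last coefficient is positive. We apply Lemma 1 with $\lambda'$ to the first bracket and use $S^2\le N^2$. This gives $\langle H\rangle\ge c\,\mathcal N-CN$ with $c>0$. Hence all states with $\langle H\rangle\le CN$ have $\mathcal N\le CN$, and the error in Eq. (12) is $o(N)$.

### D. Mean-field terms

The droplet can sit anywhere in space. We locate it by conditioning on a few atoms, using the correlation-rounding argument of Ref. [13]. The use of conditional densities and Fisher information is also familiar from mean-field limits [14].

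Fix an integer $J$. Let $\sigma_n$ be the conditional density of $\mathbf r_N$ given $\mathbf r_1,\dots,\mathbf r_n$. The operators $M_n=G_{\sigma_n}$ form a bounded Hilbert–Schmidt martingale. Thus $\langle\|M_{n+1}-M_n\|_2^2\rangle\le C/J$ for some $n<J$. For distinct $i,j>n$, permutation symmetry gives
$$
\big\langle\operatorname{Tr}[\Gamma(\mathbf r_i)-M_n][\Gamma(\mathbf r_j)-M_n]\big\rangle
=\big\langle\operatorname{Tr}[\Gamma(\mathbf r_{n+1})-M_n][M_{n+1}-M_n]\big\rangle\le CJ^{-1/2}.
$$
With $\sigma=\sigma_n$, it follows that $\langle\|G-G_\sigma\|_2^2\rangle\le C(J^{-1/2}+J/N)$. Moreover, $\langle\operatorname{Tr}G\rangle=\langle\operatorname{Tr}G_\sigma\rangle$.

Let $\eta\propto\exp(-\sqrt{1+r^2/\ell^2})$ be normalized, and set $\rho=\sigma*\eta$. Then $\|G_\rho-G_\sigma\|_1\le C\ell$. By Eq. (7),
$$
\big|\langle\operatorname{Tr}F(G)-\operatorname{Tr}F(G_\rho)\rangle\big|+\langle\|G-G_\rho\|_2\rangle\le C(J^{-1/4}+\ell)+o(1),\tag{13}
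$$
where $o(1)$ refers to $N\to\infty$ at fixed $J$ and $\ell$.

For the kinetic energy we use the test field $\mathbf v=\frac12(\eta*\nabla\ln\rho)(\mathbf r_N)$. Since $|\nabla\eta|\le\eta/\ell$, this field and its derivative with respect to $\mathbf r_N$ are bounded by constants that depend only on $\ell$. Completing a square gives
$$
\|(\nabla_N+\mathbf A_N)\Psi\|^2\ge\langle-\nabla_N\cdot\mathbf v-|\mathbf v|^2\rangle+2\langle\mathbf v\cdot\mathbf A_N\rangle .
$$
The last term oscillates and is $o(1)$, as shown at the end of Appendix B. Integration by parts and Jensen's inequality give
$$
-\int\sigma\,\nabla\cdot\mathbf v=2\int|\nabla\sqrt\rho|^2,\qquad\int\sigma|\mathbf v|^2\le\int|\nabla\sqrt\rho|^2 .
$$
By symmetry, the first sum in Eq. (12) is therefore at least $N\langle\int|\nabla\sqrt\rho|^2\rangle-o(N)$.

For the contact term, $V/N=\frac\gamma2[\iint w\,d\mu\,d\mu-w(0)/N]$ and $w(0)/N\to0$. The Fourier transforms satisfy $0\le\hat w\le1$, $\hat w\to1$ and $|\hat\eta|,|\hat\mu|\le1$. Hence $\iint w\,d\mu\,d\mu\ge\|\mu*\eta\|_2^2-o(1)$. The conditional expectation of $\mu$ differs from $\sigma$ by $O(J/N)$ in total variation. Jensen's inequality now yields
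$$
\langle V\rangle/N\ge\frac\gamma2\Big\langle\int\rho^2\Big\rangle-o(1).
$$
The delta function in $d=1$ reduces to this case. The density $p$ of $x_1-x_2$ obeys $\int|(\sqrt p)'|^2\le\langle T\rangle/N$, so $|p(x)-p(0)|\le C|x|^{1/2}$. Replacing the delta function by a Gaussian of width $N^{-1/2}$ thus changes $\langle V\rangle/N$ by $o(1)$.

Altogether,
$$
\langle H\rangle/N\ge\langle\mathcal E[\rho]\rangle-C(J^{-1/4}+\ell)-o(1).\tag{14}
$$
Letting $J\to\infty$ and $\ell\to0$ slowly proves the lower bound in Eq. (5). Together with the upper bound below, it also proves the statement about low-energy states.

### E. Trial state

Take a real normalized $u\in C_c^\infty$ and put $\rho=u^2$. Let $e_n$ be an eigenbasis of $G_\rho$ with decreasing eigenvalues $t_n$, and let $q_n=(e_n,Q)$. For $\chi\in C_c^\infty(\mathbb R^p)$ and $t_p>0$, consider
$$
\Psi=\chi(q_1,\dots,q_p)\prod_ju(\mathbf r_j).
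$$

Under the product distribution $\rho^{\otimes N}$, integration by parts shows that $\Phi$ has mean $O(k^{-2})$ and second moment $G_\rho+O(k^{-1})$ in trace norm. By the central limit theorem, the $q_n$ converge to independent centered Gaussians of variance $t_n$. Their fourth moments are bounded. The contribution of all $n>p'$ to the mean of $\|Q\|^2$ tends to $\sum_{n>p'}t_n$, so this tail is controlled uniformly.

Removing atoms 1 and 2 changes $Q$ by $O(N^{-1/2})$. We can therefore integrate over these two atoms separately in the kinetic and contact energies, using
$$
\frac1N\int u^2\,\nabla(e_n,\Phi)\cdot\nabla(e_l,\Phi)\to\beta t_n\delta_{nl},\qquad\frac1{\sqrt N}\int u\nabla u\cdot\nabla(e_n,\Phi)\to0 .
$$
With $\mathbb E$ the Gaussian average, the normalized energy per atom converges to
$$
\int|\nabla u|^2+\frac\gamma2\int u^4+\beta\sum_{n\le p}\frac{\mathbb E[t_n(\partial_n\chi)^2+\lambda q_n^2\chi^2/4]}{\mathbb E\chi^2}+\frac{\beta\lambda}4\sum_{n>p}t_n .
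$$
Each term of the first sum is the quadratic form of an operator unitarily equivalent to
$$
-t_n\partial_q^2+\frac{1+\lambda t_n}{4t_n}q^2-\frac12 .
$$
Its spectrum starts at $F(t_n)$ if $\lambda t_n>-1$, and is unbounded below if $\lambda t_n<-1$.

We optimize over product functions $\chi$ and let $p$ increase. Since $\mathcal E$ is continuous in $\sqrt\rho\in H^1$, this gives the upper bound in Eq. (5). If $\lambda\Gamma_*<-1$, a sufficiently concentrated $\rho$ has $\lambda t_1<-1$, so $E_N/N\to-\infty$. This completes the proof of Theorem 1. ∎

## IV. Factorized envelope in a single-mode cavity

The three-dimensional setup of Refs. [5,6] has
$$
\Phi=\sqrt2\cos(k_0x)\cos(k_0y)\,e^{-y^2-z^2}.
$$
This is of the form (2), with $\mathbf k_\pm=k_0(1,\pm1,0)$ and $\Gamma=\frac12e^{-2(y^2+z^2)}$. Theorem 1 applies for $\lambda m>-2$ and gives
$$
\mathcal E[\rho]=\int|\nabla\sqrt\rho|^2+\frac\gamma2\int\rho^2+\frac\beta2\left[\Big(1+\frac\lambda2\int\rho\,e^{-2(y^2+z^2)}\Big)^{1/2}-1\right].\tag{15}
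$$
For a homogeneous cube, the last term reproduces the roton energy of Ref. [5] through order $L^2/\xi^2$.

However, *Eq. (15) has no minimizer in free space.* The stretching $\rho\to s^{-1}\rho(x/s,y,z)$ preserves the cavity term and the transverse kinetic energy. It divides the contact energy by $s$ and the positive axial kinetic energy by $s^2$. Every profile thus lowers its energy by spreading along the cavity axis. For $\lambda<0$ the fluctuations act as a potential well around this axis, and the finite volume found in Ref. [5] depends on constraining the cloud to a cube.

The cavity term is also bounded below by $-\beta/2$. Any profile with $\mathcal E\le0$ therefore obeys
$$
\int|\nabla\sqrt\rho|^2+\frac\gamma2\int\rho^2\le\frac\beta2,
$$
uniformly up to the Dicke threshold. The mean density $\int\rho^2/m$ of a bound cloud cannot diverge there, in contrast to the prediction obtained by expanding in $L/\xi$.

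## V. Translation-invariant interaction in a multimode cavity

### A. Effective energy

We now take
$$
V_{\rm C}=\mathcal I\cos[\mathbf k\cdot(\mathbf r-\mathbf r')]\,f(\mathbf r-\mathbf r'),\qquad f(\mathbf r)=e^{-r^2}.
$$
Reference [5] treats the case $d=1$. As $f$ is positive definite, we can write $f(\mathbf r-\mathbf r')=(\phi(\mathbf r),\phi(\mathbf r'))$. We then choose $\Phi=\sqrt2\,(\phi\cos\mathbf k\cdot\mathbf r)\oplus(\phi\sin\mathbf k\cdot\mathbf r)$, so that $\Gamma_*=1$.

The nonzero spectrum of $G_\rho$ consists of two copies of that of the integral operator
$$
K_\rho(\mathbf r,\mathbf r')=\sqrt{\rho(\mathbf r)}\,f(\mathbf r-\mathbf r')\sqrt{\rho(\mathbf r')} .
$$
The sum rule $\operatorname{Tr}K_\rho=m$ shows that the term linear in $\lambda$ does not depend on the profile. It is the self-energy $\mathcal I/2$ of each atom, which separated atoms have as well. Subtracting it leaves the binding functional
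$$
\mathcal F[\rho]=\int|\nabla\sqrt\rho|^2+\frac\gamma2\int\rho^2+\beta\,\mathcal C[\rho],\qquad\mathcal C[\rho]=\operatorname{Tr}\psi(\lambda K_\rho)\le0 .\tag{16}
$$
The fluctuations are thus attractive for *both* signs of $\mathcal I$. Let $e(m)$ be the infimum of $\mathcal F$ at mass $m$. Spreading the cloud shows that $e(m)\le0$.

To compare with Ref. [5], take $d=1$, $m=1$ and a homogeneous cloud of length $L\ll1$. The largest eigenvalue of $K_\rho$ lies between $\iint\rho f\rho$ and $(\operatorname{Tr}K_\rho^2)^{1/2}$, so it equals $1-L^2/6+O(L^4)$. By the sum rule, the other eigenvalues add up to $L^2/6+O(L^4)$. The self-trapping energy $DL^2/2$ therefore has, in physical units,
$$
D=\frac{\mathcal IN}{6\xi^2}\left[1-\frac1{\sqrt{1+\lambda}}\right],\qquad\lambda=\frac{\mathcal IN}{\omega_{\rm R}}.\tag{17}
$$
Averaging the envelope retains only the largest eigenvalue, which gives the second term in the bracket. The omitted rotons contribute at the same order in $L/\xi$. At weak coupling they reduce $D$ from first to second order in $\mathcal I$.

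### B. Self-bound droplets

The following property is proved in Appendix C by adapting Stubbe's sum-rule method [15].

**Lemma 2.** *Let $\rho_s(\mathbf r)=\rho(\mathbf r/s)$. Then $s^{-d}\mathcal C[\rho_s]$ is nonincreasing in $s$ as long as $\lambda\int\rho_s>-1$.*

We define $\gamma_c=\frac14\beta\lambda^2\int f^2$, which corresponds to
$$
g_c=\Big(\frac\pi2\Big)^{d/2}\frac{\mathcal I^2\xi^d}{4\omega_{\rm R}} .\tag{18}
$$

**Theorem 2.** *Let $\lambda m>-1$.*

*(i) If $e(m)<0$, then $e(m)<e(m')+e(m-m')$ for $0<m'<m$, and $\mathcal F$ has a minimizer. All many-body states with $\langle H\rangle=E_N+o(\nu)$ satisfy*
$$
\Big\langle\inf_{\rho_*}\iint f(\mathbf r-\mathbf r')^2\,d(\mu-\rho_*)(\mathbf r)\,d(\mu-\rho_*)(\mathbf r')\Big\rangle\to0,\tag{19}
$$
*where $\rho_*$ runs over the minimizers, which form a compact set up to translations.*

*(ii) If $\gamma<\gamma_c$, then $e(m)<0$ for every $m$ when $d=1$. For $\lambda>0$ the same holds for all large $m$ in any $d\le3$.*

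*(iii) If $\lambda>0$ and $\gamma\ge\gamma_c$, or if $\lambda<0$ and $\gamma\ge4\gamma_c/(1+\sqrt{1+\lambda m})^2$, then $e(m)=0$ and there is no minimizer.*

Equation (19) says that a single image of the atoms, blurred on the scale $\xi$, agrees with a minimizing profile. Part (i) thus establishes (B1) and (B2).

*Proof.* Part (iii) follows from Eq. (6) and
$$
\operatorname{Tr}K_\rho^2=\iint\rho f^2\rho\le\int f^2\int\rho^2,
$$
which give $\mathcal F[\rho]\ge\int|\nabla\sqrt\rho|^2>0$.

For (ii) in $d=1$, insert $\rho(x/L)/L$ with smooth $\sqrt\rho$. Then $\|K\|=O(1/L)$ and $\mathcal F=(\gamma-\gamma_c)\int\rho^2/(2L)+o(1/L)$. The statement for large $m$ follows from Eq. (22) below.

For (i), note that $|\mathcal C[\rho]|\le C\min(m^2,\int\rho^2)$. If $e(m)<0$, a minimizing sequence $u_n=\sqrt{\rho_n}$ is therefore bounded in $H^1$, and $\int u_n^4$ stays away from zero. By the Gagliardo–Nirenberg inequality, so does its kinetic energy. For $s>1$, Lemma 2 gives
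$$
\mathcal F[\rho_s]\le s^d\mathcal F[\rho]-(s^d-s^{d-2})\int|\nabla\sqrt\rho|^2 .
$$
Hence $e(m)/m$ is nonincreasing, and strictly decreasing where it is negative. This proves the strict binding inequality.

We next use concentration compactness [16]. Because $\|u_n\|_4$ does not vanish, a translated subsequence converges weakly in $H^1$ to some $u\ne0$. Put $v_n=u_n-u$. Up to $o(1)$, the mass and the kinetic energy split into those of $u$ and $v_n$. The contact energy splits by the Brezis–Lieb lemma.

For the cavity term, we have $\|u_n^2-u^2-v_n^2\|_1\to0$. With $X=G_{u^2}$ and $X_n=G_{v_n^2}$, the sum $X+X_n$ has the same nonzero spectrum as
$$
\begin{pmatrix}X&\sqrt X\sqrt{X_n}\\ \sqrt{X_n}\sqrt X&X_n\end{pmatrix}.
$$
The off-diagonal blocks have squared Hilbert–Schmidt norm $2\iint u^2f^2v_n^2\to0$. By Eq. (7), $\mathcal C$ splits as well.

With $m'=\int u^2>0$, we obtain
$$
e(m)\ge\mathcal F[u^2]+\frac{m-m'}{m}\,e(m).
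$$
Strict monotonicity of $e(m)/m$ forces $m'=m$. Thus $u^2$ is a minimizer and $\rho_n\to u^2$ in $L^1$.

Finally, the densities $\rho$ of Theorem 1 satisfy $\mathcal F[\rho]\to e(m)$ in probability, so they approach the set of minimizers. Since $\|G-G_\rho\|_2^2=2\iint f^2\,d(\mu-\rho)\,d(\mu-\rho)$ is bounded and tends to zero in probability, Eq. (19) follows. ∎

For weak attraction in $d=1$, parts (ii) and (iii) locate the threshold at $g_c[1+O(|\lambda|m)]$. The box model of Ref. [5] finds droplets with $L<\xi$ up to $g\approx|\mathcal I|\xi/(3N)$. This overestimates the binding window by a factor of order $\omega_{\rm R}/(|\mathcal I|N)$.

### C. Thermodynamic properties

For $\lambda>0$ there is no Dicke threshold, and the droplet can grow indefinitely. With $\hat f(\mathbf q)=\pi^{d/2}e^{-q^2/4}$, define
$$
e_{\rm loc}(\rho)=\frac\gamma2\rho^2+\beta\int\frac{d^dq}{(2\pi)^d}\,\psi\big(\lambda\rho\hat f(\mathbf q)\big),\qquad e_*=\inf_{\rho>0}\frac{e_{\rm loc}(\rho)}\rho .\tag{20}
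$$
The function $\psi(\tau)/\tau=(1+\sqrt{1+\tau})^{-1}-\frac12$ is bounded and strictly convex. Therefore $e_{\rm loc}/\rho$ is strictly convex, starts from zero with slope $(\gamma-\gamma_c)/2$, and is unbounded for $\gamma>0$. It follows that $e_*<0$ exactly when $\gamma<\gamma_c$. For $0<\gamma<\gamma_c$, the infimum is attained at a unique density $\rho_0$.

For continuous, compactly supported $\rho$, the operators $K_{\rho_s}$ are uniformly bounded, and
$$
s^{-d}\operatorname{Tr}K_{\rho_s}^p\to\int\rho^p\int\frac{d^dq}{(2\pi)^d}\hat f^p\qquad(s\to\infty).
$$
Approximating $\psi(\tau)/\tau$ by polynomials shows that $s^{-d}\beta\,\mathcal C[\rho_s]$ converges to the spatial integral of the fluctuation term in Eq. (20). By Lemma 2, this limit is approached from above. The local-density approximation is thus a lower bound:
$$
\frac\gamma2\int\rho^2+\beta\,\mathcal C[\rho]\ge\int e_{\rm loc}(\rho(\mathbf r))\,d^dr\ge e_*\int\rho .\tag{21}
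$$
The $L^1$ continuity of the fluctuation terms extends this to all $\rho\in L^1\cap L^2$. Dilating smooth profiles with a flat plateau gives the matching upper bound, so
$$
\lim_{m\to\infty}e(m)/m=e_* .\tag{22}
$$

Because Lemma 1(b) is uniform in $N$, we can take the thermodynamic limit first, in the many-body problem itself.

**Theorem 3.** *Let $\lambda>0$ and $\gamma>0$, and let $w$ be Gaussian. Then*
$$
\lim_{\nu\to\infty}\ \lim_{N\to\infty}\Big(\frac{E_N}N-\frac{\mathcal I}2\Big)=e_* .\tag{23}
$$
*Let $\gamma<\gamma_c$, and let $\rho$ be $\mu$ convolved with a normalized Gaussian of width $\epsilon/\sqrt2$. Consider states with $\langle H\rangle/N-\mathcal I/2\to e_*$ as $\nu\to\infty$, with $N$ depending arbitrarily on $\nu$. For every $\kappa>0$, the expected fraction of the mass of $\rho$ in the region $|\rho-\rho_0|>\kappa$ tends to zero.*

*Proof.* Separating two clusters gives $E_{N+N'}\le E_N+E_{N'}$. The inner limit thus exists and equals the infimum over $N$. Choosing $N=m\nu$ with a large fixed integer $m$, Theorem 1 and Eq. (22) give the upper bound.

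For the lower bound it suffices to consider $\langle H\rangle\le CN$. The operators $T$, $V$ and $W$ are nonnegative, so each has expectation at most $CN$. Comparing Fourier transforms gives
$$
S^2\le C\sum_{i,j}w(\mathbf r_i-\mathbf r_j)=C\,[2\nu V/\gamma+Nw(0)] .
$$
Hence $\mathcal N\le CN$. Furthermore,
$$
V=\frac{\gamma\nu}2\int\rho^2-\frac{\gamma Nw(0)}{2\nu},\qquad\|G-G_\rho\|_1\le C\epsilon\frac N\nu .
$$
Lemma 1(b) and Eq. (21) now yield
$$
\frac{\langle H\rangle}N-\frac{\mathcal I}2\ge e_*+\frac\nu N\Big\langle\int\rho\Big[\frac{e_{\rm loc}(\rho)}\rho-e_*\Big]\Big\rangle-C\Big(\nu^{-1/3}+\epsilon+\frac1{\nu\epsilon^d}\Big).
$$
The square bracket is nonnegative. For $\gamma<\gamma_c$ it is bounded away from zero where $|\rho-\rho_0|>\kappa$. Both claims follow. ∎

For $0<g<g_c$ and large $\nu$, the system therefore satisfies (B3). In physical units, $\hat f=\pi^{d/2}\xi^de^{-q^2\xi^2/4}$, and the saturation density $n_0=\nu\rho_0/\xi^d$ is the unique solution of
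$$
g=\frac{\mathcal I^2}{\omega_{\rm R}}\int\frac{d^dq}{(2\pi)^d}\frac{\hat f^{\,2}}{\Omega_q(1+\Omega_q)^2},\qquad\Omega_q=\sqrt{1+\frac{\mathcal In_0\hat f}{\omega_{\rm R}}} .\tag{24}
$$
Close to threshold this gives
$$
n_0\simeq\Big(\frac3{2\pi}\Big)^{d/2}\frac{\omega_{\rm R}}{\mathcal I\xi^d}\Big(1-\frac g{g_c}\Big).\tag{25}
$$
At low density, the oscillating potential generates the pair attraction $-\mathcal I^2f^2/(4\omega_{\rm R})$. At higher density, the modes near $\pm\mathbf k$ stiffen and the attraction saturates. The number of contributing modes grows with the volume, which makes the energy extensive.

## VI. Conclusions

We have shown that the functional (4) gives the leading ground-state energy of a Bose gas with cavity-induced interactions, for clouds of any shape and size. In a single-mode cavity with a transverse envelope, fluctuations do not bind the cloud along the axis. In a multimode cavity they do produce self-bound droplets, which confirms the mechanism proposed in Refs. [5,6], although with a weaker self-trapping force. A repulsive multimode interaction yields a bulk liquid, with the threshold (18) and the density (24).

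These results are asymptotic in the scaling (3). For $d\geq2$, and in Theorem 3, the contact interaction is smeared, so hard cores are not covered. We have not proved uniqueness of the finite droplet profile, and for attractive coupling the threshold is only bracketed. Like Ref. [5], we treat the closed effective Hamiltonian. Positive $\mathcal I$ corresponds to blue cavity detuning, for which heating by photon loss must be assessed separately.

## Appendix A: Construction of the function $a$

Let $U(\theta;z)$ be the positive ground state of $-\partial_\theta^2-\operatorname{Re}(ze^{i\theta})$ on the circle, with eigenvalue $E(z)$. This eigenvalue is simple, so $U$ depends smoothly on $z$.

For real $z\geq0$ the ground state is even. In the orthonormal cosine basis, with coefficients $c_n$, the quadratic form shifted by $z^2/2$ equals
$$
\Big(c_1-\frac{zc_0}{\sqrt2}\Big)^2+\frac12\sum_{n\ge1}(zc_n-c_{n+1})^2+\sum_{n\ge2}\Big(n^2-\frac12\Big)c_n^2\ge0 .
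$$
By rotation, $E(z)\ge-|z|^2/2$ for all $z$.

Put $a_0(z)=-\partial_\theta\ln U(0;z)$. Rotation covariance gives $a_0(ze^{i\theta})=-\partial_\theta\ln U(\theta;z)$. The eigenvalue equation then reads $\partial_\theta a_0-a_0^2=\operatorname{Re}z+E(z)$. First-order perturbation theory gives $a_0=\operatorname{Im}z+O(|z|^2)$.

Finally, multiply $a_0$ by a smooth radial cutoff $0\le\zeta\le1$ of compact support that equals one for $|z|\le2$. The inequality in Eq. (9) is preserved, because $\zeta^2\le\zeta$ and its right side is nonpositive for $|z|\ge2$.

## Appendix B: Proof of Lemma 1

We first collect three estimates.

**Oscillating terms.** For $|\mathbf K|\ge k$, integration by parts gives
$$
|\langle e^{i\mathbf K\cdot\mathbf r_j}h\rangle|\le k^{-1}\big(\langle|\nabla_jh|\rangle+2\langle|h|^2\rangle^{1/2}\|\nabla_j\Psi\|\big).\tag{B1}
$$

**Size of the fields.** Both $b(t)$ and $tb(t)^2$ are bounded on the spectrum of $\tilde G$, so $(Y,\tilde GY)\le C\|Q\|^2$. Let $Z^2=\nu(Y,G'Y)$. This is the sum of $(Y,v(\mathbf r_j))^2$ over all atoms and all first and second envelope derivatives $v$. We obtain
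$$
\Big\langle\sum_{j,\alpha}|z_{j\alpha}|^2\Big\rangle\le\frac{C\mathcal N}\nu,\qquad\langle Z^2\rangle\le\frac{C\mathcal N}\delta .\tag{B2}
$$

**Derivatives of $B$.** We claim that
$$
\|\nabla_jB\|\le\frac C\nu,\qquad\Big\langle\sum_j\|(\nabla_jB)Q\|\Big\rangle\le\frac{C\mathcal N}\nu .\tag{B3}
$$
In case (a), $b$ is analytic in a fixed neighborhood of the spectrum, and $\|\nabla_j\tilde G\|\le C/\nu$. Cauchy's formula gives the first bound, and the second follows because $N=\nu$.

In case (b), we use
$$
B=\frac1{2\pi}\int_{1/\lambda}^\infty\frac{\sqrt{\lambda s-1}}s\,R_s\,ds,\qquad R_s=(s+\tilde G)^{-1}.
$$
Here $\nabla_jR_s=-R_s(\nabla_j\tilde G)R_s$ and $\|R_s\|\le1/s$, which gives the first bound. The operator $\nu\nabla_j\tilde G$ is a finite sum of terms $v'(\mathbf r_j)\otimes v(\mathbf r_j)$ with bounded coefficients, where $v,v'$ are envelope derivatives of order at most three. Each $(v(\mathbf r),v(\mathbf r'))$ is a polynomial in $\mathbf r-\mathbf r'$ times $f(\mathbf r-\mathbf r')$. For any vector $X$, it follows that
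$$
\sum_j|(v(\mathbf r_j),X)|\le\|X\|\Big(\sum_{i,j}|(v(\mathbf r_i),v(\mathbf r_j))|\Big)^{1/2}\le CS\|X\| .
$$
Taking $X=R_sQ$ and integrating over $s$ gives $\sum_j\|(\nabla_jB)Q\|\le CS\|Q\|/\nu$. Since $2S\|Q\|\le S^2/\nu+\nu\|Q\|^2$, Eq. (B3) follows.

**The divergence.** With $\theta=\mathbf k_\alpha\cdot\mathbf r_j$ and all envelopes evaluated at $\mathbf r_j$, we have
$$
\mathbf k_\alpha\cdot\nabla_jz_{j\alpha}=ik^2z_{j\alpha}+h_1+h_2+h_3,
$$
where
$$
\begin{aligned}
h_1&=-\nu^{-1}e^{i\theta}\big(B\,\mathbf k_\alpha\cdot\nabla\Phi,\varphi_\alpha\big),\\
h_2&=-\nu^{-1/2}e^{i\theta}\big(Y,\mathbf k_\alpha\cdot\nabla\varphi_\alpha\big),\\
h_3&=-\nu^{-1/2}e^{i\theta}\big((\mathbf k_\alpha\cdot\nabla_jB)Q,\varphi_\alpha\big).
\end{aligned}
$$
Orthogonality of the wave vectors gives $|\mathbf A_j|^2=k^2\sum_\alpha a(z_{j\alpha})^2$. Equations (9) and (11) therefore imply the pointwise bound
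$$
\sum_j(\nabla_j\cdot\mathbf A_j-|\mathbf A_j|^2)+W\ge\sum_{j,\alpha}da(z_{j\alpha})[h_1+h_2+h_3],
$$
where $da$ is the real differential of $a$.

Since $da$ is bounded, $h_3$ contributes $O(\mathcal N/\nu)$ by Eq. (B3). For the other two terms we use $da(z)[h]=\operatorname{Im}h+O(|z||h|)$. We have $|h_1|\le C$ and $\sum|h_2|^2\le CZ^2$. By Cauchy–Schwarz and Eq. (B2), the remainders contribute $O(\mathcal N/\sqrt{\nu\delta})$.

The term $\operatorname{Im}h_2$ oscillates. The gradient of its amplitude is bounded by
$$
C\big(1+|(Y,\nabla^2\varphi_\alpha)|+\|(\nabla_jB)Q\|\big),
$$
because $\|\nabla_jQ\|\le C$. By Eqs. (B1)–(B3), its total contribution is also $O(\mathcal N/\sqrt{\nu\delta})$.

Finally, $\mathbf k_\alpha\cdot\nabla\Phi=-k^2\operatorname{Im}[e^{i\theta}\varphi_\alpha]+O(k)$, so
$$
\operatorname{Im}h_1=\frac\beta2\big[(c_\alpha,Bc_\alpha)+(s_\alpha,Bs_\alpha)\big]-\frac\beta2\operatorname{Re}\big[e^{2i\theta}(\varphi_\alpha,B\varphi_\alpha)\big]+O(k^{-1}).
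$$
The first term sums to $k^2\operatorname{Tr}BG$. The others contribute $O(\mathcal N/k)$ by Eq. (B1). Moreover,
$$
\operatorname{Tr}BG=\operatorname{Tr}F(\tilde G)-\delta\operatorname{Tr}BG'=\operatorname{Tr}F(G)+O(\delta N/\nu).
$$
The total error is $O\big(\mathcal N[\delta+(\nu\delta)^{-1/2}]\big)=O(\nu^{-1/3}\mathcal N)$. Inserting this into Eq. (8) proves the lemma. ∎

**The cross term of Sec. III D.** Write $\mathbf A_N=\sum_\alpha\mathbf k_\alpha[\operatorname{Im}z_{N\alpha}+O(|z_{N\alpha}|^2)]$. By symmetry and Eq. (B2), the quadratic part contributes $O(k/N)$ to $\langle\mathbf v\cdot\mathbf A_N\rangle$. The linear part oscillates, with amplitude and gradient bounded by $C_\ell(1+\|Q\|)$. It is $O(1/k)$ by Eq. (B1).

## Appendix C: Proof of Lemma 2

By $L^1$ continuity we may assume that $\rho$ is continuous and compactly supported. In $L^2(\mathbb R^d,d^dp)$, the vectors
$$
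|\mathbf r\rangle=\pi^{-d/4}e^{-p^2/2+2i\mathbf p\cdot\mathbf r}
$$
have overlaps $f(\mathbf r-\mathbf r')$. Hence $P=\int\rho\,|\mathbf r\rangle\langle\mathbf r|\,d^dr$ has the same nonzero spectrum as $K_\rho$.

The operator $P$ is injective, since the overlap of $|\mathbf r\rangle$ with any vector is analytic in $\mathbf r$. It thus has a basis of eigenfunctions $e_n$, which are Schwartz functions with eigenvalues $t_n>0$.

Fix one Cartesian component $p$, and let $\partial=\partial/\partial p$. The sum
$$
\sum_nt_n(\|pe_n\|^2+\|\partial e_n\|^2)=\int\rho\,\big(\|p|\mathbf r\rangle\|^2+\|\partial|\mathbf r\rangle\|^2\big)
$$
is finite. Together with $|F(t)|\le Ct$, this justifies rearranging the sums below.

Since $(\partial+p)|\mathbf r\rangle=2ir|\mathbf r\rangle$, with $r$ the corresponding component of $\mathbf r$, the operator $(\partial+p)P$ is anti-Hermitian. In matrix elements,
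$$
(t_l+t_n)\,p_{ln}=(t_l-t_n)\,\partial_{ln}.
$$
In particular, $p_{ln}=0$ whenever $t_l=t_n$. Integration by parts gives the sum rule
$$
1=-2\operatorname{Re}\sum_l\overline{\partial_{ln}}\,p_{ln}.
$$
We multiply by $F(t_n)$, sum over $n$, and symmetrize in $l$ and $n$:
$$
\operatorname{Tr}F(P)=\sum_{t_l\neq t_n}|p_{ln}|^2\,(t_l+t_n)\,\frac{F(t_l)-F(t_n)}{t_l-t_n}.\tag{C1}
$$

With $x=\sqrt{1+\lambda t_l}$ and $y=\sqrt{1+\lambda t_n}$, the coefficient of $|p_{ln}|^2$ satisfies
$$
\frac{x^2+y^2-2}{2(x+y)}\ge\frac{x+y}4-\frac{x+y}{4xy}=t_lF'(t_l)+t_nF'(t_n).
$$
This follows from $2(x^2+y^2)\ge(x+y)^2\ge4xy$ and holds for either sign of $\lambda$. Summing Eq. (C1) over the $d$ components gives
$$
d\operatorname{Tr}F(P)\ge2\operatorname{Tr}\big[\mathbf p^2PF'(P)\big].\tag{C2}
$$

After the unitary rescaling $\mathbf p\to\mathbf p/s$, the operator $P_s$ associated with $\rho_s$ has the kernel
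$$
\pi^{-d/2}e^{-(p^2+p'^2)/2s^2}\int\rho(\mathbf r)\,e^{2i(\mathbf p-\mathbf p')\cdot\mathbf r}\,d^dr .
$$
Its trace-norm derivative at $s=1$ is $\mathbf p^2P+P\mathbf p^2$. The right side of Eq. (C2) therefore equals $\partial_s\operatorname{Tr}F(P_s)|_{s=1}$. Applying this at every $s$ shows that $s^{-d}\operatorname{Tr}F(P_s)$ is nonincreasing. Since $s^{-d}\operatorname{Tr}P_s$ is constant, the same holds for $s^{-d}\mathcal C[\rho_s]$. ∎
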